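# Polyharmonic Maass forms for arbitrary multiplier systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Rhoades showed that the polyharmonic Maass forms of depth $m$ on $\mathrm{PSL}_2(\mathbb Z)$ are spanned by the cusp forms and $m$ Taylor coefficients of an Eisenstein series. We determine the structure of these spaces for every cofinite Fuchsian group with cusps, every complex weight and eigenvalue, every rate of exponential growth, and every finite-dimensional multiplier system. Nothing is assumed about unitarity or cusp monodromy. The decomposition into Eisenstein series and cusp forms is false in this generality, and we prove the duality theorem that replaces it. We also obtain the meromorphic continuation and functional equation of the Fedosova–Pohl Eisenstein series for cofinite groups.

## 1. Introduction

### 1.1. Known results

Let $\Delta_k=y^2(\partial_x^2+\partial_y^2)-iky(\partial_x+i\partial_y)$. For even $k$, Lagarias and Rhoades [LR] proved that the weight $k$ forms on $\mathrm{PSL}_2(\mathbb Z)$ of moderate growth killed by $\Delta_k^m$ form a space $E_k^m\oplus S_k$. Here $S_k$ is the space of holomorphic cusp forms, and $E_k^m$ has a basis of $m$ Taylor coefficients of the Eisenstein series.

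Andersen, Lagarias and Rhoades [ALR] treated nonzero eigenvalues. Matsusaka [M1, M2] treated exponential growth and half-integral weight, and Im and Lee [IL] treated certain other groups. For congruence groups and moderate growth, the spanning statement is a case of Franke's theorem [Fr]. Hegde [He] recently gave a direct proof in level one and weight zero. Bruggeman [Br] studied families of eigenfunctions for scalar multipliers. Alfes-Neumann, Burban and Raum [ABR] classified the Harish-Chandra modules generated by individual polyharmonic forms.

Less is known for non-unitary representations. Eisenstein series have been continued for certain unipotent representations [JO] and for representations that are unitary at the cusps [DM]. Deitmar [De] developed the spectral theory of twisted cusp forms.

Fedosova and Pohl [FP] proved that the Eisenstein series converge in a half-plane for *non-expanding cusp monodromy*, meaning that parabolic elements act with eigenvalues of modulus one. They named meromorphic continuation as the next task. See [FPR] for Fourier expansions and [Po] for a 2026 survey. I know of no earlier continuation in that generality, and of no earlier structure theorem for general multiplier systems.

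### 1.2. Definitions

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be a discrete cofinite group with cusps, containing $-I$. Let $k\in\mathbb C$. A *multiplier system* is a map $\rho:\Gamma\to \mathrm{GL}_n(\mathbb C)$ such that $J(\gamma,z)=\rho(\gamma)(cz+d)^k$ is a cocycle with $J(-I,z)=I$. We consider smooth functions $f:\mathbb H\to\mathbb C^n$ with $f(\gamma z)=J(\gamma,z)f(z)$.

For each cusp $\mathfrak a$ of $\Gamma\backslash\mathbb H$, fix a scaling matrix $\sigma_{\mathfrak a}$ and put $f_{\mathfrak a}=f|_k\sigma_{\mathfrak a}$. Then $f_{\mathfrak a}(z+1)=T_{\mathfrak a}f_{\mathfrak a}(z)$, where the invertible matrix $T_{\mathfrak a}$ is determined by $J$.

A *mode* is a pair $\mu=(\mathfrak a,\nu)$, with $\nu\in\mathbb C$, such that $e^{i\nu}$ is an eigenvalue of $T_{\mathfrak a}$. Let $W_\mu$ be the generalized eigenspace. Define $A_\mu\in\operatorname{End}W_\mu$ by requiring that $e^{iA_\mu}=T_{\mathfrak a}$ on $W_\mu$ and that $A_\mu-\nu$ be nilpotent. There is a Fourier expansion

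$$f_{\mathfrak a}(x+iy)=\sum_{\mu=(\mathfrak a,\nu)}e^{iA_\mu x}f_\mu(y),\qquad f_\mu(y)\in W_\mu .$$

Fix $\delta\ge0$. Call $\mu$ *low* if $|\operatorname{Re}\nu|\le\delta$, and *high* otherwise. Put

$$W=\bigoplus_{\mu\text{ low}}W_\mu,\qquad A=\bigoplus_{\mu\text{ low}}A_\mu,\qquad h=\dim W .$$

For $\delta=0$, the integer $h$ counts the positive real eigenvalues of the matrices $T_{\mathfrak a}$, with algebraic multiplicity.

Let $V^m(\lambda)$ be the space of $f$ with $(\Delta_k-\lambda)^mf=0$ such that, for some $a$ and every cusp,

$$f_{\mathfrak a}(x+iy)=O(y^ae^{\delta y})\qquad(0\le x\le1,\ y\to\infty).$$

Thus $\delta=0$ is the case of moderate growth. The space $S^m(\lambda)\subset V^m(\lambda)$ of *cusp forms* is defined by $f_\mu=0$ for all low $\mu$. The superscript $\infty$ denotes the union over all $m$.

The *dual system* has weight $-k$ and multiplier $\rho^\vee=(\rho^{T})^{-1}$. Define $\check V^m(\lambda)$ and $\check S^m(\lambda)$ for the dual system in the same way, using the transposed operator $\Delta_{-k}+k$. The bilinear pairing

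$$\langle f,g\rangle=\int_{\Gamma\backslash\mathbb H}f\cdot g\ \frac{dx\,dy}{y^2}$$

converges on $V^\infty(\lambda)\times\check S^\infty(\lambda)$, by Lemma 1 below.

### 1.3. Results

**Theorem A.** *Let $\Gamma,k,\rho,\delta$ be arbitrary. There are functions $F_1(z;\lambda),\dots,F_h(z;\lambda)$, entire in $\lambda$, for which the following holds at every $\lambda\in\mathbb C$. Write $F_i(z;\lambda+t)=\sum_{j\ge0}F_{i,j}(z)t^j$ and $F_{i,-1}=0$.*

*(a) The $F_{i,j}$ with $0\le j<m$ are linearly independent elements of $V^m(\lambda)$, and $(\Delta_k-\lambda)F_{i,j}=F_{i,j-1}$. Denote their span by $E^m(\lambda)$.*

*(b) The space $\check S^\infty(\lambda)$ is finite-dimensional, and it vanishes outside a discrete set of $\lambda$. For every $m\ge1$,*

$$\boxed{\ \dim V^m(\lambda)=mh+\dim\check S^m(\lambda).\ }$$

*(c) A form $f\in V^\infty(\lambda)$ lies in $(\Delta_k-\lambda)^mV^\infty(\lambda)$ if and only if $\langle f,\check S^m(\lambda)\rangle=0$.*

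*(d) We have $E^\infty(\lambda)=\bigcap_m(\Delta_k-\lambda)^mV^\infty(\lambda)$, and the pairing gives an exact sequence*

$$0\longrightarrow E^\infty(\lambda)\longrightarrow V^\infty(\lambda)\longrightarrow\check S^\infty(\lambda)^*\longrightarrow0 .$$

The next theorem identifies $E^\infty(\lambda)$ with an Eisenstein space. Put $\lambda(s)=(s-\frac k2)(s+\frac k2-1)$, so that $\lambda(1-s)=\lambda(s)$. Define the $\operatorname{End}W$-valued function

$$M_s(y)=y^s\sum_{j\ge0}b_j(s)(yA)^j,\qquad b_{-1}=0,\quad b_0=1,\quad j(j+2s-1)b_j=b_{j-2}-kb_{j-1}.\tag{1}$$

**Theorem B.** *There are meromorphic functions $E(z,s)\in\operatorname{Hom}(W,\mathbb C^n)$ and $\Phi(s)\in\operatorname{End}W$ of $s\in\mathbb C$ with these properties.*

*(a) For $s$ outside a discrete set and $v\in W$, the form $E(\cdot,s)v$ is the unique element of $V^1(\lambda(s))$ whose low coefficients are $y^{-k/2}(M_s(y)v+M_{1-s}(y)w)$ for some $w\in W$. Here $w=\Phi(s)v$, and*

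$$E(z,s)=E(z,1-s)\Phi(s),\qquad \Phi(1-s)\Phi(s)=I .$$

*(b) At every $s_0\in\mathbb C$, the Laurent coefficients of the functions $E(\cdot,s)v$ span $E^\infty(\lambda(s_0))$.*

*(c) Suppose that $\delta=0$ and that all eigenvalues of all $T_{\mathfrak a}$ have modulus one. For $v\in W_{(\mathfrak a,0)}$, define $\phi$ by $\phi_{\mathfrak a}=y^{-k/2}e^{iAx}M_s(y)v$. Then for large $\operatorname{Re}s$,*

$$E(z,s)v=\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}J(\gamma,z)^{-1}\phi(\gamma z).\tag{2}$$

If $k=0$ and $T_{\mathfrak a}v=v$, then $\phi_{\mathfrak a}=y^sv$ and (2) is the series of [FP]. So Theorem B solves their continuation problem for cofinite groups. The functional equation also involves the further series attached to generalized fixed vectors.

The following corollary contains the dimension theorems of [LR] and extends their "ramp" relations for $\xi_kf=2iy^k\overline{\partial_{\bar z}f}$.

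**Corollary C.** *Let $k$ be real.*

*(a) If $\rho$ is unitary, then $S^\infty(\lambda)=S^1(\lambda)$ and $V^m(\lambda)=E^m(\lambda)\oplus S^1(\lambda)$ for all $m\ge1$.*

*(b) For any $\rho$, the spaces $E^\infty(0)$ for $(k,\rho)$ and $(2-k,\bar\rho)$ have bases $G_{i,j}$ and $H_{i,j}$ ($1\le i\le h$, $j\ge0$) such that, for some $p$,*

$$\xi_{2-k}H_{i,j}=G_{i,j},\quad \xi_kG_{i,j}=H_{i,j-1}\qquad(i\le p),$$

$$\xi_kG_{i,j}=H_{i,j},\quad \xi_{2-k}H_{i,j}=G_{i,j-1}\qquad(i>p).$$

*Terms with second index $-1$ are zero.*

Both conclusions of (a) fail without unitarity.

**Theorem D.** *Let $\delta=0$ and $\lambda=0$.*

*(a) In weight $2$ there are two-dimensional representations $\rho,\rho'$ of $\mathrm{PSL}_2(\mathbb Z)$, each with $h=1$ and cusp monodromy of order $6$, such that for all $m\ge1$:*

- *For $\rho$, we have $\dim S^m=1$ and $\dim V^m=m$. A nonzero holomorphic cusp form lies in $E^1$, and so has preimages under every power of $\Delta_2$.*
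- *For $\rho'$, we have $S^m=0$ and $\dim V^m=m+1$. Some harmonic form is not a combination of cusp forms and Laurent coefficients of Eisenstein series.*

*(b) On a fixed subgroup of index $6$ in $\mathrm{SL}_2(\mathbb Z)$, there is for every $m$ a multiplier system of weight $1$ with $S^{m+1}\ne S^m$.*

The new results are Theorems A and B for general $\rho$, and Theorem D. Corollary C(a) overlaps with the work cited in §1.1. A phenomenon related to D(a) is that Eisenstein series twisted by modular symbols can have poles at cuspidal eigenvalues [Pe].

**Method.** We truncate the low modes, as Lax–Phillips [LP] and Colin de Verdière [CdV] truncate the constant term, but we impose no boundary condition at the cut. This gives a Fredholm pencil of index $h$ that is linear in $\lambda$. Self-adjointness is replaced by a coercive estimate in which each mode is rotated by its own phase. We then use the local Smith form, as in Gohberg–Sigal [GS].

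We use standard elliptic regularity, the Lax–Milgram and analytic Fredholm theorems, and the triviality of holomorphic vector bundles on $\mathbb C$ [Fo, §30].

## 2. Behaviour in the cusps

In §§2–5 we replace $f$ by $u=y^{k/2}f$, and a dual form $g$ by $w=y^{-k/2}g$, keeping the names of all spaces. The factor $(cz+d)^k$ becomes $e^{ik\arg(cz+d)}$. We call functions with this transformation law *sections*. The operators $\Delta_k$ and $\Delta_{-k}+k$ become

$$\Omega=y^2\Big(\big(\partial_x-\tfrac{ik}{2y}\big)^2+\partial_y^2\Big)+\tfrac k2,\qquad \check\Omega=y^2\Big(\big(\partial_x+\tfrac{ik}{2y}\big)^2+\partial_y^2\Big)+\tfrac k2 .$$

The connections $\nabla=d-\frac{ik}{2y}dx$ and $\check\nabla=d+\frac{ik}{2y}dx$ respect the transformation laws, because $\gamma^*(dx/y)=dx/y+2\,d\arg(cz+d)$. On Fourier coefficients,

$$(\Omega u)_\mu=y^2(u_\mu''-Q_\mu u_\mu),\qquad Q_\mu(y)=\Big(A_\mu-\frac k{2y}\Big)^2-\frac k{2y^2}.\tag{3}$$

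The dual modes are $(\mathfrak a,-\nu)$, with spaces $W_\mu^*$ and operators $-A_\mu^T$. We index them by $\mu$ as well. Then $\int_0^1u_{\mathfrak a}\cdot w_{\mathfrak a}\,dx=\sum u_\mu\cdot w_\mu$, summed over the modes at $\mathfrak a$.

Fix $Y>2$ such that the cusp regions $y>Y-1$ embed disjointly in $\Gamma\backslash\mathbb H$. Let $K$ be the compact complement of the regions $y>Y$. In each cusp write $u=u^{\rm lo}+u^{\rm hi}$, separating the low and high modes.

Let $\delta_1>\delta$ be the minimum of $|\operatorname{Re}\nu|$ over the high modes. Fix $\delta'\in(\delta,\delta_1)$ and $0<\epsilon<\min(\delta_1/6,\ \delta_1-\delta')$. By rescaling Jordan bases, choose at each cusp an inner product on $\mathbb C^n$ for which the generalized eigenspaces of $T_{\mathfrak a}$ are orthogonal and

$$\|A_\mu-\nu\|\le\epsilon\quad\text{for all }\mu .$$

**Lemma 1.** *Let $u$ be a smooth section with $(\Omega-\lambda)^mu=0$. On the strips $0\le x\le1$, $y\ge Y$:*

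*(a) $u^{\rm lo}$ and each of its derivatives are $O(y^ae^{\delta y})$ for some $a$.*

*(b) If $y^{-a}e^{-\delta y}u^{\rm hi}\in L^2(dx\,dy)$ for some $a$, then $u^{\rm hi}$ and all its derivatives are $O(e^{-\delta'y})$.*

*Proof.* Fix $\mu$, and let $U=(((\Omega-\lambda)^ju)_\mu)_{0\le j<m}\in W_\mu^m$. By (3),

$$U''=\big(A_\mu^2-kA_\mu y^{-1}+\Lambda y^{-2}\big)U .$$

Here $\Lambda$ is a scalar plus the shift of components, so it commutes with $A_\mu$.

(a) Triangularize $A_\mu$ and $\Lambda$ simultaneously. Each coordinate $\varphi$ of $U$ satisfies

$$\varphi''=(\nu^2-k\nu y^{-1}+c\,y^{-2})\varphi+g,$$

where $g$ is a combination of earlier coordinates with bounded coefficients. Put $e^2=|\varphi'+\nu\varphi|^2+|\varphi'-\nu\varphi|^2$ if $\nu\ne0$, and $e^2=|\varphi|^2+|y\varphi'|^2$ if $\nu=0$. For a low mode, in both cases,

$$e'\le(\delta+C/y)e+Cy|g| .$$

Gronwall's inequality and induction on the coordinates bound $U$ and $U'$. The equation then bounds the higher derivatives.

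(b) The operator $y^{-2m}(\Omega-\lambda)^m$ is uniformly elliptic in the Euclidean sense on $y\ge1$. Its coefficients and all their derivatives are bounded there, and it kills $u^{\rm hi}$. Interior estimates on unit discs show that all derivatives of $u^{\rm hi}$ are $O(y^ae^{\delta y})$. So the same holds for $U$ and $U'$ in each high mode.

Let $\tilde A=\operatorname{sgn}(\operatorname{Re}\nu)A_\mu$, $p=U'+\tilde AU$ and $q=U'-\tilde AU$. Then

$$p'=\tilde Ap+r,\qquad q'=-\tilde Aq+r,\qquad |r|\le Cy^{-1}|\nu||U|\le Cy^{-1}|p-q|,$$

with $C$ independent of the high mode. Also $\operatorname{Re}(\tilde Av,v)\ge(\delta_1-\epsilon)|v|^2$. Hence there is $Y_1$, independent of $\mu$, such that $d_\mu=|p|^2-|q|^2$ satisfies

$$d_\mu'\ge2\delta'(|p|^2+|q|^2)\ge2\delta'|d_\mu|\qquad(y\ge Y_1).$$

If $d_\mu$ were positive at some $y\ge Y_1$, it would grow at least like $e^{2\delta'y}$. This contradicts the bound on $U$ and $U'$. So $d_\mu\le0$, and

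$$2\delta'\int_y^\infty(|p|^2+|q|^2)\le|d_\mu(y)|\le|d_\mu(Y_1)|\,e^{-2\delta'(y-Y_1)} .$$

Since $u$ is smooth, $\sum_\mu|d_\mu(Y_1)|<\infty$. Summing over $\mu$ gives $\int_y^\infty\!\int_0^1|u^{\rm hi}|^2=O(e^{-2\delta'y})$. Interior estimates finish the proof. ∎

Thus a smooth solution of $(\Omega-\lambda)^mu=0$ belongs to $V^m(\lambda)$ exactly when the hypothesis of (b) holds. Its derivatives then satisfy the growth condition too. In particular $\Omega-\lambda$ maps $V^m(\lambda)$ to $V^{m-1}(\lambda)$, and cusp forms are $O(e^{-\delta'y})$.

## 3. A Fredholm pencil of index $h$

Sobolev spaces on $K$ are defined using equivariant functions on its preimage in $\mathbb H$, so elliptic points need no separate treatment.

Let $\mathcal H$ be the Hilbert space of sections $u$ satisfying these conditions:

- $u|_K\in H^1(K)$;
- all low coefficients vanish for $y>Y$;
- each high coefficient lies in $H^1(Y,\infty)$ and satisfies $u_\mu(Y+)=u_\mu(Y-)$;
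- the following norm is finite:

$$\|u\|^2=\|u\|^2_{H^1(K)}+\sum_{\mu\text{ high}}\int_Y^\infty\big(|u_\mu'|^2+|\nu|^2|u_\mu|^2\big)\,dy .$$

The low coefficients may jump at $Y$. Their traces define a bounded map $\tau:\mathcal H\to W$, $\tau u=(u_\mu(Y-))_{\mu\text{ low}}$. Define $\check{\mathcal H}$ and $\tau:\check{\mathcal H}\to W^*$ in the same way for the dual system.

On $\mathcal H\times\check{\mathcal H}$ consider the bounded bilinear form

$$D(u,w)=\int_K\Big(\nabla u\cdot\check\nabla w-\frac{k}{2y^2}u\cdot w\Big)dx\,dy+\sum_{\mu\text{ high}}\int_Y^\infty\big(u_\mu'\cdot w_\mu'+Q_\mu u_\mu\cdot w_\mu\big)\,dy .$$

The second term is the Fourier expression for the integral of the first integrand over the cusps.

Put $\mathcal X=\mathcal H\oplus W$ and $\mathcal Y=\check{\mathcal H}^*$. Define $B,P(\lambda):\mathcal X\to\mathcal Y$ by

$$B(u,\beta)(w)=\langle u,w\rangle,\qquad P(\lambda)(u,\beta)(w)=D(u,w)+\lambda\langle u,w\rangle-\beta\cdot\tau w .$$

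Then $P(\lambda)=P(0)+\lambda B$. The operator $B$ is compact. Indeed, Rellich's theorem applies below any height $R$, and the part of $\langle u,w\rangle$ above $R$ is $O(R^{-2}\|u\|\|w\|)$.

For a section $u$, let $u^Y$ be $u$ with its low modes deleted above $Y$. For $u\in V^\infty(\lambda)$, Lemma 1 allows us to define

$$[u]=\big(u^Y,\ (u_\mu'(Y))_{\mu\text{ low}}\big)\in\mathcal X .$$

The map $u\mapsto[u]$ is injective, because $u$ is real-analytic.

**Lemma 2.** *For $u\in V^\infty(\lambda)$,*

$$P(\lambda)[u]=-B[(\Omega-\lambda)u].\tag{4}$$

*Conversely, suppose that $g\in V^\infty(\lambda)$ and $\zeta\in\mathcal X$ satisfy $P(\lambda)\zeta=-B[g]$. Then $\zeta=[u]$ for some $u\in V^\infty(\lambda)$ with $(\Omega-\lambda)u=g$.*

*Proof.* Apply Green's formula on $K$, and integrate by parts in each high mode. The boundary terms at infinity vanish by Lemma 1. At $Y$ the high boundary terms cancel, leaving $\sum_{\rm low}u_\mu'(Y)\cdot w_\mu(Y-)$. This proves (4).

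For the converse, write $\zeta=(u_0,\beta)$. Extend the low coefficients of $u_0$ to $y>Y$ by solving

$$y^2(u_\mu''-Q_\mu u_\mu)-\lambda u_\mu=g_\mu$$

with Cauchy data $(\tau u_0,\beta)$ at $Y$. The resulting section $u$ lies in $H^1_{\rm loc}$, since its traces at $Y$ agree.

Let $w$ be a smooth compactly supported dual section. The hypothesis gives

$$D(u_0,w^Y)+\lambda\langle u_0,w^Y\rangle=\beta\cdot\tau w^Y-\langle g^Y,w^Y\rangle .$$

The ordinary differential equations give

$$\sum_{\rm low}\int_Y^\infty\Big(u_\mu'\cdot w_\mu'+\big(Q_\mu+\tfrac\lambda{y^2}\big)u_\mu\cdot w_\mu\Big)dy=-\beta\cdot\tau w^Y-\sum_{\rm low}\int_Y^\infty g_\mu\cdot w_\mu\,\frac{dy}{y^2}.$$

Adding these shows that $(\Omega-\lambda)u=g$ weakly. By elliptic regularity $u$ is smooth. Its high part is square-integrable, so $u\in V^\infty(\lambda)$ by Lemma 1. ∎

Lemmas 1 and 2 also hold for the dual system. Its pencil is $(w,\beta)\mapsto D(\cdot,w)+\lambda\langle\cdot,w\rangle-\tau(\cdot)\cdot\beta$.

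**Lemma 3.** *There are a conjugate-linear isomorphism $\Theta:\mathcal H\to\check{\mathcal H}$ and a constant $c>0$ such that, for all sufficiently large real $s$,*

$$\operatorname{Re}\big(D(u,\Theta u)+\lambda(s)\langle u,\Theta u\rangle\big)\ge c\|u\|^2\qquad(u\in\mathcal H).\tag{5}$$

*Moreover $\beta\cdot\tau\Theta u=(\beta,\tau u)$ for $\beta\in W$, where $W$ is given the orthogonal sum inner product.*

*Proof.* At each cusp let $\mathbf A$ be the direct sum of one $A_\mu$ for each eigenvalue of $T_{\mathfrak a}$, so that $e^{i\mathbf A}=T_{\mathfrak a}$. By a partition of unity, choose a smooth Hermitian metric on sections that equals $|e^{-i\mathbf Ax}u_{\mathfrak a}|$ for $y\ge Y-\frac12$.

Define the dual section $u^\flat$ by $v\cdot u^\flat=(v,u)$. In the cusps, $(u^\flat)_\mu=(u_\mu)^\flat$. On $K$ put $\Theta u=u^\flat$. By compactness, $\nabla u\cdot\check\nabla u^\flat=|\nabla u|^2+O(|u||\nabla u|)$ on $K$. Since $\lambda(s)=s(s-1)+O(1)$, the contribution of $K$ to the left side of (5) is at least $c\|u\|_{H^1(K)}^2$ for large $s$.

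For $y>Y$ put $(\Theta u)_\mu=\theta_\mu(y)u_\mu^\flat$, with scalar functions $\theta_\mu$ chosen as follows. As $\operatorname{Im}\nu$ takes only finitely many values, all but finitely many high modes satisfy $\operatorname{Re}(A_\mu^2v,v)\ge\frac12|\nu|^2|v|^2$. For these take $\theta_\mu=1$.

For each remaining high mode put

$$\theta_\mu^\infty=\operatorname{sgn}(\operatorname{Re}\nu)\,\bar\nu/|\nu| .$$

Let $\theta_\mu$ go linearly from $1$ to $\theta_\mu^\infty$ on $[Y,Y+1]$ and stay constant afterwards. We have $\operatorname{Re}\theta_\mu^\infty>0$ and

$$\operatorname{Re}\big(\theta^\infty_\mu(A_\mu^2v,v)\big)\ge|\nu|\big(|\operatorname{Re}\nu|-3\epsilon\big)|v|^2\ge\tfrac12\delta_1|\nu||v|^2 .$$

Since $Q_\mu-A_\mu^2=O(|\nu|/y)$, there are constants $c_1,C>0$ such that, for all high $\mu$ and all $y\ge Y$,

$$\operatorname{Re}\theta_\mu\ge c_1,\qquad \operatorname{Re}\big(\theta_\mu(Q_\mu v,v)\big)\ge\big(c_1|\nu|^2-Cy^{-2}\big)|v|^2 .$$

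The first inequality and $\theta_\mu(Y)=1$ show that $\Theta$ is an isomorphism. The mode $\mu$ contributes

$$\operatorname{Re}\int_Y^\infty\Big[\theta_\mu\Big(|u_\mu'|^2+(Q_\mu u_\mu,u_\mu)+\frac{\lambda(s)}{y^2}|u_\mu|^2\Big)+\theta_\mu'\,(u_\mu',u_\mu)\Big]dy$$

to (5). The last term is supported in $[Y,Y+1]$, so its absolute value is at most $\frac{c_1}2|u_\mu'|^2+C'y^{-2}|u_\mu|^2$. For large $s$, the term containing $\lambda(s)$ absorbs all negative multiples of $y^{-2}|u_\mu|^2$, uniformly in $\mu$. This proves (5). The last assertion holds by construction. ∎

By Lax–Milgram, $P(\lambda(s))|_{\mathcal H}:\mathcal H\to\mathcal Y$ is invertible for large real $s$. Since $B$ is compact and $\dim W=h$, the analytic Fredholm theorem gives the following.

**Proposition 4.** *For every $\lambda$, the operator $P(\lambda)$ is Fredholm of index $h$. It is surjective outside a discrete set of $\lambda$.* ∎

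## 4. Proof of Theorem A

**The local normal form.** Fix $\lambda$ and let $r=\dim\operatorname{coker}P(\lambda)$. The block of $P(\lambda+t)$ from a complement of $\ker P(\lambda)$ to the range of $P(\lambda)$ is invertible for small $t$. Eliminating it leaves a holomorphic $r\times(r+h)$ matrix that vanishes at $t=0$. By Proposition 4, this matrix has rank $r$ for small $t\neq0$.

Take its Smith form over the ring of convergent power series. After invertible holomorphic changes of coordinates in $\mathcal X$ and $\mathcal Y$, we obtain

$$P(\lambda+t)\sim I\oplus\big(\operatorname{diag}(t^{e_1},\dots,t^{e_r})\ \big|\ 0_{r\times h}\big),\qquad e_i\ge1.\tag{6}$$

**Proof of (a).** By (6), the local holomorphic solutions of $P(\lambda)\zeta(\lambda)=0$ are the sections of a holomorphic rank $h$ subbundle of $\mathbb C\times\mathcal X$. This bundle is trivial. So there are entire solutions $\zeta_1,\dots,\zeta_h$ that are linearly independent at every point.

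By Lemma 2, $\zeta_i(\lambda)=[F_i(\cdot;\lambda)]$ with $F_i(\cdot;\lambda)\in V^1(\lambda)$. The extension used in that lemma depends holomorphically on $\lambda$. Hence $F_i$ is entire with values in $L^2_{\rm loc}$, and by elliptic estimates with values in $C^\infty$.

Comparing coefficients in the eigenvalue equation gives $(\Omega-\lambda)F_{i,j}=F_{i,j-1}$. The high part of $F_{i,j}$ comes from a Taylor coefficient of $\zeta_i$, so it is square-integrable. By Lemma 1, $F_{i,j}\in V^{j+1}(\lambda)$. Linear independence follows from that of the $F_{i,0}$ by applying powers of $\Omega-\lambda$.

**The module structure.** Consider the map

$$u\longmapsto\sum_{j\ge0}[(\Omega-\lambda)^ju]\,t^{-j-1}.$$

By Lemma 2, it identifies $V^\infty(\lambda)$ with the kernel of $P(\lambda+t)$ acting on meromorphic germs modulo holomorphic germs. For surjectivity, apply the converse part of the lemma successively, starting from the most singular coefficient.

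Under this identification, $\Omega-\lambda$ becomes multiplication by $t$, and $F_{i,j}$ becomes the principal part of $t^{-j-1}\zeta_i(\lambda+t)$. Therefore (6) gives

$$V^\infty(\lambda)\cong\big(\mathbb C[t,t^{-1}]/\mathbb C[t]\big)^h\oplus\bigoplus_{i=1}^r\mathbb C[t]/(t^{e_i}),\tag{7}$$

and the first summand is $E^\infty(\lambda)$.

**Proof of (b).** Define $P_m:\mathcal X^m\to\mathcal Y^m$ by

$$P_m(\kappa_0,\dots,\kappa_{m-1})=\big(P(\lambda)\kappa_j+B\kappa_{j+1}\big)_{0\le j<m},\qquad \kappa_m=0 .$$

This operator is Fredholm of index $mh$. By Lemma 2, its kernel is isomorphic to $V^m(\lambda)$.

A tuple $(w_0,\dots,w_{m-1})\in\check{\mathcal H}^m$ annihilates the range of $P_m$ exactly when

$$\tau w_j=0,\qquad D(\cdot,w_j)+\lambda\langle\cdot,w_j\rangle=-\langle\cdot,w_{j-1}\rangle\qquad(0\le j<m),$$

where $w_{-1}=0$. By the dual Lemma 2, the second condition says that $(w_j,0)=[\tilde w_j]$ for forms $\tilde w_j\in\check V^\infty(\lambda)$ with $(\check\Omega-\lambda)\tilde w_j=\tilde w_{j-1}$.

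The first condition then says that the low coefficients of each $\tilde w_j$ have zero Cauchy data at $Y$. By induction on $j$, they vanish identically. Conversely, each element of $\check S^m(\lambda)$ gives such a tuple, by the dual of (4).

So $(w_j)\mapsto w_{m-1}$ identifies the annihilator of the range with $\check S^m(\lambda)$. Computing the index gives

$$\dim V^m(\lambda)-\dim\check S^m(\lambda)=mh .$$

Comparison with (7) gives $\dim\check S^m(\lambda)=\sum_i\min(m,e_i)$. Hence $\dim\check S^\infty(\lambda)=\sum_ie_i$. This is finite, and it is zero whenever $P(\lambda)$ is surjective.

**Proof of (c).** Let $g\in V^\infty(\lambda)$. By Lemma 2, the equation $(\Omega-\lambda)^mu=g$ is solvable in $V^\infty(\lambda)$ exactly when $(0,\dots,0,-B[g])$ lies in the range of $P_m$. That range is closed. So the condition is $\langle g^Y,w\rangle=0$ for all $w\in\check S^m(\lambda)$. Since $w$ has no low modes, $\langle g^Y,w\rangle=\langle g,w\rangle$.

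**Proof of (d).** The description of $E^\infty(\lambda)$ as an intersection follows from (7). By (c), it is the annihilator of $\check S^\infty(\lambda)$. Thus $V^\infty(\lambda)/E^\infty(\lambda)$ embeds in $\check S^\infty(\lambda)^*$. Both spaces have dimension $\sum_ie_i$. ∎

## 5. Proof of Theorem B

**Proof of (a).** By (3), the low coefficients of an element of $V^1(\lambda(s))$ solve

$$y^2(\varphi''-A^2\varphi)+kyA\varphi=s(s-1)\varphi .$$

The series (1) converges for all $y>0$, is meromorphic in $s$, and solves this equation. For $2s\notin\mathbb Z$, the Wronskian $M_s'M_{1-s}-M_sM_{1-s}'$ is constant, because all these matrices commute. Letting $y\to0$ shows that it equals $(2s-1)I$. So each solution is uniquely of the form $\varphi=M_sv+M_{1-s}w$, and

$$v=(2s-1)^{-1}\big(M_{1-s}\varphi'-M_{1-s}'\varphi\big).$$

Regard $F=(F_1,\dots,F_h)$ as a linear map on $\mathbb C^h$. Since $\lambda(1-s)=\lambda(s)$, the low coefficients of $F(\cdot;\lambda(s))$ are

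$$M_s\,\alpha(s)+M_{1-s}\,\alpha(1-s)$$

for a meromorphic function $\alpha(s)\in\operatorname{Hom}(\mathbb C^h,W)$.

We claim that $\alpha(s)$ is invertible for large $s\in\frac14+\mathbb Z$. For such $s$ and $j\ge1$, the numbers $j$ and $|j+1-2s|$ are both at least $\frac12$, and their sum is at least $2s-1$. Their product is therefore at least $(2s-1)/4$. Given $\vartheta>0$, induction in (1) now gives $|b_j(1-s)|\le\vartheta^j$ for all $j$, once $s$ is large. Hence $M_{1-s}(Y)$ is invertible and

$$M_{1-s}'(Y)M_{1-s}(Y)^{-1}=\frac{1-s}{Y}\,I+o(1).\tag{8}$$

Suppose $\alpha(s)v=0$. Put $u=F(\cdot;\lambda(s))v$ and $[u]=(u^Y,\beta)$. The low coefficients of $u$ have the form $M_{1-s}w$, so (8) gives $\operatorname{Re}(\beta,\tau u^Y)\le0$. Evaluating $P(\lambda(s))[u]=0$ at $\Theta u^Y$ and using Lemma 3, we get

$$c\|u^Y\|^2\le\operatorname{Re}(\beta,\tau u^Y)\le0 .$$

Thus $u=0$, and so $v=0$. This proves the claim.

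It follows that $\alpha^{-1}$ is meromorphic. Define

$$E(z,s)=F(z;\lambda(s))\,\alpha(s)^{-1},\qquad\Phi(s)=\alpha(1-s)\,\alpha(s)^{-1}.$$

The formula for the low coefficients and both functional equations are immediate. Outside a discrete set of $s$, the map $\alpha(s)$ is invertible and, by Theorem A(b), the $F_i$ span $V^1(\lambda(s))$. This gives uniqueness.

**Proof of (b).** Put $\lambda_0=\lambda(s_0)$. The identities $E=F\alpha^{-1}$ and $F=E\alpha$ show that the Laurent coefficients of $E$ at $s_0$ span the same space as the Taylor coefficients in $s$ of

$$F_i(\cdot;\lambda(s))=\sum_jF_{i,j}\,(\lambda(s)-\lambda_0)^j .$$

Let $\ell\in\{1,2\}$ be the order of vanishing of $\lambda(s)-\lambda_0$ at $s_0$. The coefficient of $(s-s_0)^{\ell j}$ is a nonzero multiple of $F_{i,j}$ plus a combination of the $F_{i,j'}$ with $j'<j$. So the span is $E^\infty(\lambda_0)$.

**Proof of (c).** We first prove a polynomial bound, in the spirit of [FP]. At each cusp write $\mathbf A=\mathbf A_0+\mathbf N$, with $\mathbf A_0$ semisimple and $\mathbf N$ nilpotent. By hypothesis, $\mathbf A_0$ has real eigenvalues. Declare a Jordan basis orthonormal, and choose a real diagonal matrix $L$ with $y^L\mathbf Ny^{-L}=\mathbf N/y$. Choose a smooth invariant Hermitian metric on sections that is given in the cusps by

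$$\|v\|_z=|y^Le^{-i\mathbf Ax}v|\qquad(y\ge Y).$$

For constant $v\ne0$, the hyperbolic gradient of $\log\|v\|_z$ is bounded in the cusps, uniformly in $v$. Indeed, $y\partial_y$ acts on $y^Le^{-i\mathbf Ax}v$ by $L$, while $y\partial_x$ acts by $-i(y\mathbf A_0+\mathbf N)$, and $i\mathbf A_0$ is skew-Hermitian. The gradient is also uniformly bounded on compact sets.

A change of coordinates by $\gamma\in\Gamma$ or by $\sigma_{\mathfrak a}$ multiplies $v$ by a constant matrix and by a scalar $e^{\pm ik\arg(cz+d)}$. The hyperbolic gradient of $\arg(cz+d)$ is at most $1$. Hence there is a constant $C_0$ such that, in each cusp coordinate,

$$\|v\|_z\le e^{C_0\operatorname{dist}(z,z')}\|v\|_{z'}\qquad(z,z'\in\mathbb H).$$

Put $\sigma=\operatorname{Re}s$. The norm of $e^{iAx}M_s(y)v$ is periodic in $x$. By the last inequality it is $O(y^{\sigma-C_0})$ for $0<y\le Y$.

So, apart from at most one term, (2) is dominated by the classical weight zero Eisenstein series at $\mathfrak a$ with parameter $\sigma-C_0$. For $\sigma-C_0>1$ that series converges locally uniformly, and at the cusp $\mathfrak b$ it equals $\delta_{\mathfrak{ab}}y^{\sigma-C_0}+O(y^{1+C_0-\sigma})$ [Iw, Ch. 3].

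Therefore (2) converges, holomorphically in $s$, to an element of $V^1(\lambda(s))$. Its low coefficients are $M_sv+O(y^{C_1-\sigma})$, with $C_1$ independent of $s$.

For $2s\notin\mathbb Z$, write the error term as $M_sv'+M_{1-s}w$. Here $A$ is nilpotent, so $y^{-s}M_s$ and its inverse are polynomials in $y$ of degree less than $n$. For large $\sigma$, letting $y\to\infty$ forces $v'=0$. The uniqueness in (a) now gives (2) outside a discrete set, and hence on the whole half-plane. ∎

## 6. Proof of Corollary C

For real $k$, complex conjugation of sections intertwines $\Omega$ and $\check\Omega$. It sends a frequency $\nu$ to $-\bar\nu$, so it preserves the distinction between low and high modes. It therefore gives a conjugate-linear isomorphism

$$S^m(\bar\lambda)\text{ for }(k,\bar\rho^{\,\vee})\ \cong\ \check S^m(\lambda)\text{ for }(k,\rho).\tag{9}$$

(a) Here $\bar\rho^{\,\vee}=\rho$. By Lemma 1 and Green's formula, $\Omega$ is symmetric on $S^\infty(\lambda)$ for the $L^2$ inner product. Hence $S^\infty(\lambda)=S^1(\lambda)$, and this space vanishes unless $\lambda$ is real.

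By (9), $\dim\check S^m(\lambda)=\dim S^1(\lambda)$. A section $u\in E^m(\lambda)\cap S^1(\lambda)$ satisfies $\langle u,\bar u\rangle=0$ by Theorem A(d), so $u=0$. The dimension formula finishes the proof.

(b) By Lemma 1, $\xi_k$ and $\xi_{2-k}$ map the two spaces $V^\infty(0)$ into each other. Their composites are $\Delta_k$ and $\Delta_{2-k}$. The two systems have the same $h$.

Let $\mathcal T$ be the set of formal series $\sum_{j\ge0}f_jt^j$ with $f_j\in V^\infty(0)$, $\Delta_kf_j=f_{j-1}$ and $f_{-1}=0$. By (7), $\mathcal T$ is a free $\mathbb C[[t]]$-module of rank $h$, and the coefficients of any basis form a basis of $E^\infty(0)$. Define $\mathcal T'$ in the same way for $(2-k,\bar\rho)$.

Acting on coefficients, the operators $\xi$ are semilinear maps between $\mathcal T$ and $\mathcal T'$ whose composites are multiplication by $t$. So they are injective, and $t\mathcal T\subset\xi_{2-k}\mathcal T'\subset\mathcal T$.

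Choose a basis $G_1,\dots,G_h$ of $\mathcal T$ such that $G_1,\dots,G_p,tG_{p+1},\dots,tG_h$ is a basis of $\xi_{2-k}\mathcal T'$. The preimages $H_1,\dots,H_h$ of these elements form a basis of $\mathcal T'$. Taking coefficients gives the stated relations. ∎

## 7. Proof of Theorem D

We return to the normalization of §1. Let $\eta$ be the Dedekind eta function. The weight $2$ form $\eta^4$ transforms under $\mathrm{PSL}_2(\mathbb Z)$ with a character $\chi$ of order $6$. Put

$$Z(z)=\int_{i\infty}^z\eta^4(z')\,dz' .$$

Then $Z(\gamma z)=\chi(\gamma)Z(z)+\omega(\gamma)$ for constants $\omega(\gamma)$.

**Proof of (a).** Take

$$\rho=\begin{pmatrix}\chi&\omega\\0&1\end{pmatrix},\qquad \rho'=\bar\rho^{\,\vee}=\begin{pmatrix}\chi&0\\-\chi\bar\omega&1\end{pmatrix}.$$

Both have cusp monodromy $\operatorname{diag}(e^{\pi i/3},1)$, so $h=1$.

First consider weight $0$. An element of $S^1(0)$ is harmonic and decays at the cusp. One of its components has $\Gamma$-invariant modulus, and so vanishes by the maximum principle. The other component then has invariant modulus and vanishes too. Thus $S^\infty(0)=0$ in weight $0$, for both representations.

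Now let $f=(f_1,f_2)^T\in S^\infty(0)$ have weight $2$. We have $\Delta_2=4\partial_z\,y^2\partial_{\bar z}$ and $\Delta_0=4y^2\partial_{\bar z}\partial_z$. So $y^2\partial_{\bar z}f$ lies in the weight $0$ space $S^\infty(0)$, and $f$ is holomorphic.

The scalar holomorphic cusp forms of weight $2$ are zero for the trivial character. For $\chi$ they are the multiples of $\eta^4$, as one sees by dividing by $\eta^4$. For $\rho$ this gives $f_2=0$ and

$$S^\infty(0)=\mathbb C\,(\eta^4,0)^T .$$

For $\rho'$ it gives $f_1=a\eta^4$. The one-form $(f_2+\bar Zf_1)\,dz$ is $\Gamma$-invariant and decays at the cusp. Its exterior derivative is $a|\eta|^8\,d\bar z\wedge dz$. Stokes' theorem gives $a=0$, and then $f_2=0$. So $S^\infty(0)=0$ for $\rho'$.

By (9), $\dim\check S^m(0)$ is $0$ for $\rho$ and $1$ for $\rho'$. All the assertions now follow from Theorems A and B(b). ∎

The first preimage of the cusp form for $\rho$ is explicit. With $E_2^*=E_2-3/(\pi y)$, one has

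$$\Delta_2\big(E_2^*\,(Z,1)^T\big)=\frac{6i}{\pi}(\eta^4,0)^T .$$

**Proof of (b).** Let $\Gamma=\ker\chi\subset\mathrm{SL}_2(\mathbb Z)$. It is classical that $\mathcal L=\omega(\Gamma)$ is a lattice and that $Z$ identifies $\Gamma\backslash\mathbb H$ with $(\mathbb C\setminus\mathcal L)/\mathcal L$. Let $R=\mathbb C[X]/(X^N)$, and let

$$J(\gamma,z)=\frac{\eta^2(\gamma z)}{\eta^2(z)}\exp\!\big(X(\omega(\gamma)+\overline{\omega(\gamma)})\big)$$

act on $R\cong\mathbb C^N$ by multiplication. This is a multiplier system of weight $1$. Its matrices are real, because the multiplier of $\eta^2$ takes the values $\pm1$ on $\Gamma$. The cusp monodromy is $-I$, so $h=0$ and $V^m=S^m$.

*We have $\dim V^\infty(0)\ge N$.* Multiplication by $\exp(X(Z+\bar Z))$ identifies $N$ copies of the space $\mathcal H$ for $N=1$ with the space $\mathcal H$ for $R$. This holds because there are no low modes, and the factor, its inverse and their first derivatives are bounded in the cusp. Use the transposed inverse on the dual spaces.

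In these coordinates, $P(\lambda)$ is triangular, with $N$ copies of the scalar pencil on the diagonal. Choose $\lambda_0\neq0$ at which the scalar pencil is invertible. Then $G=P(\lambda_0)^{-1}B$ is compact and triangular, and $P(0)=P(\lambda_0)(1-\lambda_0G)$.

By Lemma 2, the map $u\mapsto[u]$ identifies $V^\infty(0)$ with the generalized eigenspace of $G$ for $1/\lambda_0$. Algebraic multiplicities add over the diagonal blocks. Each block contributes at least $1$, because $\eta^2$ is a scalar harmonic form.

*We have $\dim V^1(0)\le2$.* Let $\mathcal M\subset V^1(0)$ be the subspace of holomorphic forms. Since the multiplier is real, $\xi_1$ maps $V^1(0)$ to $\mathcal M$ with kernel $\mathcal M$. So it suffices to show that $\dim\mathcal M\le1$.

For $f\in\mathcal M$, the quotient $f/\eta^2$ is bounded at the cusp. Hence $f=\eta^2e^{XZ}\psi(Z)$, where $\psi:\mathbb C\to R$ is entire and

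$$\psi(w+\ell)=e^{X\bar\ell}\psi(w)\qquad(\ell\in\mathcal L).$$

If $f\neq 0$, write $\psi=\psi_jX^j+\psi_{j+1}X^{j+1}+\cdots$ with $\psi_j\ne0$. Then $\psi_j$ is entire and doubly periodic, so it is a constant $a\ne0$.

If $j<N-1$, then $\psi_{j+1}(w+\ell)=\psi_{j+1}(w)+a\bar\ell$. The derivative of $\psi_{j+1}$ is then a constant $a'$, and $a'\ell=a\bar\ell$ for all $\ell\in\mathcal L$. This is impossible. So $\psi=aX^{N-1}$, as required.

The nilpotent operator $\Delta_1$ on $S^\infty(0)$ thus has at most two Jordan blocks, of total size at least $N$. Taking $N>2m$ gives $S^{m+1}(0)\ne S^m(0)$. ∎
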